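\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}

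\title[Non-transitive random maps without cones]
{A short proof of the thermodynamic formalism for non-transitive random interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Atnip, Froyland, Gonz\'alez-Tokman and Vaienti: a random open or closed interval map with a strongly contracting potential has equivariant densities, conformal measures and a unique relative equilibrium state, whose correlations decay exponentially. No transitivity is assumed. Random cones and Hilbert's projective metric are replaced by two inequalities between a pair of real sequences. The proof covers every value of the contraction time and includes the variational principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The statistics of a randomly forced interval map are governed by the long products of its transfer operators. The central task is to show that these products forget the function they act on. For piecewise monotone maps this is usually done under a covering hypothesis, both for a single map \cite{LSV} and for random ones \cite{Buzzi,AFGTV1}. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGTV} showed that covering is unnecessary, with or without holes, if the potential is \emph{strongly contracting}.

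Their proof solves a twisted cohomological equation to obtain a tempered family of invariant cones. It then bounds diameters in the Hilbert metric, applies Birkhoff's contraction theorem, and converts the projective estimates into norm estimates. The details are given when contraction occurs in one step ($n_*=1$ in Definition~\ref{def:sc}), and the assertion about equilibrium states is referred to the arguments of \cite{AFGTV1}. Cones are also the basis of the related works \cite{SSV,AFGTV2,Nan}.

In this work we prove the whole theorem, for every $n_*$, from Birkhoff's ergodic theorem and textbook properties of entropy. The setting is described in \S\ref{S:setting}, and the relative entropy $h_\eta(T)$ and the class $\cP^H_{T,m}$ of invariant measures avoiding the holes are recalled in \S\ref{S:eq}. Infima and suprema of functions are always essential ones, with respect to Lebesgue measure.

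\begin{thm}[{\cite{AFGTV}}]
Let $\{\phi_\om=\log g_\om\}$ be a strongly contracting potential for a random open or closed map $\{(T_\om,H_\om)\}$ over an ergodic invertible system $(\Om,m,\sg)$, with transfer operators $\cL_\om$. The following hold for $m$-a.e.\ $\om$, and all the objects depend measurably on $\om$.
\begin{enumerate}[(i)]
\item\label{i} The uniform limit
\[
q_\om=\lim_{n\to\infty}\frac{\cL^{(n)}_{\sg^{-n}\om}1}{\inf\cL^{(n)}_{\sg^{-n}\om}1}
\]
exists and lies in $\BV$. It satisfies $\cL_\om q_\om=\lm^-_\om q_{\sg\om}$, where
\[
\lm_\om^-=\inf\cL_\om q_\om=\lim_{n\to\infty}\frac{\inf\cL^{(n+1)}_{\sg^{-n}\om}1}{\inf\cL^{(n)}_{\sg^{-n}\om}1}.
\]
\item\label{ii} There is a non-atomic probability measure $\nu_\om$ with $\nu_\om(H_\om)=0$ and
\[
\nu_\om(f)=\lim_{n\to\infty}\frac{\inf\cL^{(n)}_\om f}{\inf\cL^{(n)}_\om1}\qquad(0\le f\in\BV).
\]
It satisfies\footnote{This is the form proved and used in \cite[\S5.2]{AFGTV}; in the introduction there, $\lm_\om^+$ is printed on the other side. As there, the limit formula for $\nu_\om$ concerns positive functions, and determines $\nu_\om$ by linearity.}
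$\nu_{\sg\om}(\cL_\om f)=\lm_\om^+\nu_\om(f)$ for all $f\in\BV$, where
\[
\lm_\om^+=\nu_{\sg\om}(\cL_\om1)=\lim_{n\to\infty}\frac{\inf\cL^{(n+1)}_\om1}{\inf\cL^{(n)}_{\sg\om}1}.
\]
\item\label{iii} We have $\lm_\om^-\nu_{\sg\om}(q_{\sg\om})=\lm_\om^+\nu_\om(q_\om)$, and $\log\lm^-_\om$, $\log\lm_\om^+$ are integrable with the same integral $\Lambda$. The measures $\mu_\om=q_\om\nu_\om/\nu_\om(q_\om)$ satisfy $\mu_{\sg\om}(f)=\mu_\om(f\circ T_\om)$.
\item\label{iv} There are a constant $r\in(0,1)$ and a tempered\footnote{That is, $\log C_{\sg^j\om}=o(|j|)$ as $j\to\pm\infty$, for $m$-a.e.\ $\om$.} function $C_\om>0$ such that, for all $n\ge0$, $h\in\BV$, $f\in L^1(\nu_\om)$ and $\tilde f\in L^1(\nu_{\sg^n\om})$,
\begin{align*}
\big|\mu_{\sg^{-n}\om}(f\circ T^{(n)}_{\sg^{-n}\om}\cdot h)-\mu_\om(f)\mu_{\sg^{-n}\om}(h)\big|&\le C_\om\|f\|_{L^1(\nu_\om)}\|h\|_\BV\,r^n,\\
\big|\mu_\om(\tilde f\circ T^{(n)}_\om\cdot h)-\mu_{\sg^n\om}(\tilde f)\mu_\om(h)\big|&\le C_\om\|\tilde f\|_{L^1(\nu_{\sg^n\om})}\|h\|_\BV\,r^n.
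\end{align*}
\item\label{v} The measure $\mu$ with disintegration $\{\mu_\om\}$ is the unique relative equilibrium state: $h_\eta(T)+\int\phi\,d\eta\le\Lambda$ for every $\eta\in\cP^H_{T,m}$, with equality if and only if $\eta=\mu$.
\end{enumerate}
\end{thm}

The idea is as follows. By positivity, the range of the ratio $\cL^{(n)}_\om f/\cL^{(n)}_\om1$ can only shrink as $n$ grows. Let $w$ be its length. Subtract from $\cL^{(n)}_\om f$ the largest multiple of $\cL^{(n)}_\om1$ lying below it, and let $v$ be the normalized variation of the remainder. Across any long stretch of time that ends in a fixed set of good fibers, the Lasota--Yorke inequality gives
\[
w\le v,\qquad v_{\rm new}\le\tfrac12v+D\,(w-w_{\rm new}),
\]
with $D$ non-random. Hence $v+Dw$ shrinks by a fixed factor (Lemma~\ref{lem:contraction}). Nothing has to be estimated at the other times, and any positive proportion of good fibers is enough. The densities, the conformal measures and the decay of correlations all follow from the resulting bound on $w$.

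Several ingredients come from earlier work. The Lasota--Yorke inequality, which we reprove, is that of \cite[\S3]{AFGTV} and descends from \cite{LM}. The monotone limit of $\inf(\cL^nf/\cL^n1)$ is used in \cite{LSV,LM} together with cones. Shrinking ranges go back to Markov and Doeblin; see \cite{BCG} for non-conservative operators. Contracting a weighted sum of two quantities is the device of Hairer and Mattingly \cite{HM}, and appears in a recent coupling argument for random convex maps \cite{CL}. Good fibers are used by Buzzi \cite{Buzzi}. For part \ref{v} we follow Ledrappier's argument \cite{Led}, as do \cite{HK,AFGTV1}, with an extra step because the monotonicity partitions need not generate. The contribution here is the recursion above, which requires no conformal measure, invariant cone or minorization in advance, and the short route from it to the theorem.

\section{Notation and setting}\label{S:setting}

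Let $I$ be a compact interval. The space $\BV$ consists of the real functions of bounded variation on $I$. Two of them are identified if they agree Lebesgue almost everywhere or, equivalently, off a countable set. Relations in $\BV$ therefore hold almost everywhere for every non-atomic measure. We write $\var f$ for the least variation of a representative, and
\[
\osc f=\sup f-\inf f\le\var f,\qquad\|f\|_\BV=\var f+\|f\|_\infty .
\]
A subscript on $\inf$, $\sup$ or $\var$ denotes restriction to an open interval. These three quantities can be computed from the right-continuous representative, and are unchanged by homeomorphic changes of variable.

Let $\sg$ be an ergodic, invertible, measure preserving map of a complete probability space $(\Om,\cF,m)$. To each $\om$ are attached:
\begin{itemize}
\item a map $T_\om:I\to I$, continuous and strictly monotone on each of finitely many disjoint intervals that cover $I$ up to a finite set;
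\item a hole $H_\om\subset I$, which is a finite union of intervals (empty for a closed map);
\item a weight $g_\om=e^{\phi_\om}$ of bounded variation with $\inf g_\om>0$. We use a representative of least variation, so $\inf g_\om\le g_\om(x)\le\sup g_\om$ for every $x$.
\end{itemize}
These data are constant on the elements of a countable measurable partition of $\Om$. Everything constructed below from finitely many iterates, or as a limit of such objects, is therefore measurable in $\om$. We discard $\sg$-invariant null sets without comment.

Put $T^{(n)}_\om=T_{\sg^{n-1}\om}\circ\dots\circ T_\om$ and $g_\om^{(n)}=\prod_{j<n}g_{\sg^j\om}\circ T_\om^{(j)}$. Remove $H_\om$ from each monotonicity interval of $T_\om$, and let $\cZ_\om$ be the collection of non-empty interiors of the remaining components. An \emph{$n$-cylinder} over $\om$ is a non-empty set
\[
Z=\bigcap_{j<n}(T_\om^{(j)})^{-1}Z_j,\qquad Z_j\in\cZ_{\sg^j\om}.
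\]
It is an open interval on which $T_\om^{(1)},\dots,T_\om^{(n)}$ are continuous and strictly monotone. It is \emph{full} if $T_\om^{(n)}Z$ is the interior of $I$. As in \cite{AFGTV}, we assume that each $\cZ_\om$ has a full element. Let $b_{\om,n}\ge1$ be the number of full $n$-cylinders, and let $\xi_{\om,n}$ be the largest number of consecutive non-full ones, in their order along $I$.\footnote{Endpoints are retained in \cite{AFGTV}. Deleting them does not change the operators on $\BV$, and can only increase $b_{\om,n}$ and decrease $\xi_{\om,n}$ and $\#\cZ_\om$. So the hypothesis of \cite{AFGTV} implies Definition~\ref{def:sc}.}

The transfer operator is $\cL_\om=\cL_\om^{(1)}$, where
\begin{equation}\label{eq:L}
\cL_\om^{(n)}f=\cL_{\sg^{n-1}\om}\cdots\cL_\om f=\sum_Z\ind_{T_\om^{(n)}Z}\cdot(fg_\om^{(n)})\circ(T_\om^{(n)}|_Z)^{-1}
\end{equation}
and the sum runs over the $n$-cylinders.

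\section{Basic estimates}

\subsection{The Lasota--Yorke inequality}
We record the inequality in a form that is stable under composition.

\begin{definition}
A positive linear operator $L$ on $\BV$ with $\inf L1>0$ has \emph{type} $(c,d)$ if
\begin{equation}\label{eq:type}
\var Lf\le c\,(\inf L1)\var f+d\inf Lf\qquad\text{for all }0\le f\in\BV.
\end{equation}
\end{definition}

Positivity gives $\inf Lf\ge(\inf L1)(\inf f)$ for $f\ge0$. This has two immediate consequences for an operator $L$ of type $(c,d)$. First,
\begin{equation}\label{eq:ratio}
\frac{\var Lf}{\inf Lf}\le c\,\frac{\var f}{\inf f}+d\qquad\text{if }\inf f>0.
\end{equation}
Second, applying \eqref{eq:type} twice,
\begin{equation}\label{eq:comp}
\text{if $L'$ has type $(c',d')$, then $L'L$ has type $(c'c,\ d'+c'd)$.}
\end{equation}

Define
\[
\Gamma_{\om,n}=\prod_{j<n}\|g_{\sg^j\om}\|_\infty,\qquad
\gamma_{\om,n}=\min_Z\inf_Zg_\om^{(n)},\qquad
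S_{\om,n}=\sum_{j<n}\frac{\var g_{\sg^j\om}}{\|g_{\sg^j\om}\|_\infty},
\]
where the minimum is over the $n$-cylinders, and
\[
d_{\om,n}=3(1+S_{\om,n})(1+2\xi_{\om,n})\frac{\Gamma_{\om,n}}{\gamma_{\om,n}},\qquad
c_{\om,n}=\frac{d_{\om,n}}{b_{\om,n}}\le d_{\om,n}.
\]

\begin{lemma}\label{lem:LY}
The operator $\cL_\om^{(n)}$ has type $(c_{\om,n},d_{\om,n})$, and $\Gamma_{\om,n}\le c_{\om,n}\inf\cL_\om^{(n)}1$.
\end{lemma}

\begin{proof}
Drop the indices $\om$ and $n$. Let $f\ge0$ and $\Sigma=\sum_F\inf_Ff$, where $F$ runs over the full cylinders. Keeping only these terms in \eqref{eq:L} gives
\begin{equation}\label{eq:inf}
\inf\cL f\ge\gamma\Sigma,\qquad\inf\cL1\ge\gamma b.
\end{equation}
On a cylinder $Z$, the function $g$ is a product of weights composed with monotone maps, so $\sup_Zg\le\Gamma$ and $\var_Zg\le S\Gamma$. The term of $Z$ in \eqref{eq:L} thus has variation at most
\[
\var_Z(fg)+2\sup_Z(fg)\le\Gamma\big(\var_Zf+(2+S)\sup_Zf\big).
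\]
Divide the cylinders into $b$ groups of consecutive ones, each containing exactly one full cylinder. A group has at most $1+2\xi$ members. If $F$ is its full member and $J$ is its convex hull, then every member $Z$ satisfies $\sup_Zf\le\inf_Ff+\var_Jf$. The hulls are disjoint, so $\sum_Z\sup_Zf\le(1+2\xi)(\var f+\Sigma)$. Therefore
\[
\var\cL f\le(3+S)(1+2\xi)\,\Gamma\,(\var f+\Sigma)\le d\gamma\,(\var f+\Sigma).
\]
By \eqref{eq:inf}, $d\gamma\Sigma\le d\inf\cL f$ and $\Gamma\le d\gamma=c\gamma b\le c\inf\cL1$.
\end{proof}

\subsection{Coboundaries}
The next fact is classical; compare \cite{Tanny}.

\begin{lemma}\label{lem:cob}
Let $R$ preserve a probability measure, let $F$ be a real measurable function, and put $\Delta=F\circ R-F$. If $\Delta^+$ or $\Delta^-$ is integrable, then $\Delta$ is integrable and $\int\Delta=0$. If, in addition, $R$ is invertible and ergodic, then $e^F$ is tempered.
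\end{lemma}

\begin{proof}
Let $F_M$ be $F$ truncated at $\pm M$, and put $\Delta_M=F_M\circ R-F_M$. Then $\int\Delta_M^+=\int\Delta_M^-$ and $\Delta_M^\pm\uparrow\Delta^\pm$, so $\int\Delta^+=\int\Delta^-$. The last claim is the ergodic theorem for $\Delta$, under $R$ and $R^{-1}$.
\end{proof}

\section{Strongly contracting potentials and contraction of ratios}

\begin{definition}[\cite{AFGTV}]\label{def:sc}
The potential $\{\log g_\om\}$ is \emph{strongly contracting} if the functions $\log\#\cZ_\om$, $\log\|g_\om\|_\infty$, $\log\inf g_\om$ and $\var g_\om/\|g_\om\|_\infty$ are in $L^1(m)$, and $\int\log c_{\om,n_*}\,dm<0$ for some $n_*\ge1$.
\end{definition}

We assume this from now on. For every $n$, the functions $\log c_{\om,n}$ and $\log d_{\om,n}$ are then integrable, because $d_{\om,n}\ge1$, $\gamma_{\om,n}\ge\prod_{j<n}\inf g_{\sg^j\om}$ and $b_{\om,n},\xi_{\om,n}\le\prod_{j<n}\#\cZ_{\sg^j\om}$.

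\subsection{Good fibers}

\begin{lemma}\label{lem:good}
There are a set $G\subset\Om$ with $m(G)>0$ and integers $K,N\ge1$ such that $\cL^{(n)}_{\sg^{-n}\om}$ has type $(\frac12,K)$ whenever $\om\in G$ and $n\ge N$.
\end{lemma}

\begin{proof}
Put $\tau=\sg^{-n_*}$ and
\[
\bar d_\om=\max_{1\le s\le n_*}d_{\sg^{-s}\om,s},\qquad t_j(\om)=\bar d_{\tau^j\om}\prod_{i=1}^jc_{\tau^i\om,n_*}.
\]
Write $n=ln_*+s$ with $1\le s\le n_*$. By Lemma~\ref{lem:LY} and \eqref{eq:comp}, the operator
\[
\cL^{(n)}_{\sg^{-n}\om}=\cL^{(n_*)}_{\tau\om}\cdots\cL^{(n_*)}_{\tau^l\om}\,\cL^{(s)}_{\sg^{-s}\tau^l\om}
\]
has type $\big(t_l(\om),\sum_{j=0}^lt_j(\om)\big)$. By the ergodic theorem for $\tau$, which need not be ergodic, $\frac1j\log t_j$ converges almost everywhere to a function with integral $\int\log c_{\om,n_*}\,dm<0$. So $\sum_jt_j<\infty$ on a set of positive measure. For large $K$ and $l_0$, the set $G$ on which $\sum_jt_j\le K$ and $\sup_{l\ge l_0}t_l\le\frac12$ has positive measure. Take $N=(l_0+1)n_*$.
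\end{proof}

\subsection{Contraction of ratios}
Let $L$ be a positive operator with $\inf L1>0$, and let $\inf h>0$. If $sh\le f\le s'h$, then $sLh\le Lf\le s'Lh$. Hence
\begin{equation}\label{eq:nested}
\inf\frac fh\le\inf\frac{Lf}{Lh}\le\sup\frac{Lf}{Lh}\le\sup\frac fh.
\end{equation}
The following deterministic lemma is the heart of the proof.

\begin{lemma}\label{lem:contraction}
Let $L_1,L_2,\dots$ have type $(\frac12,K)$. Put $D=K(2K+3)$ and $\theta=1-\frac1{2(1+D)}$. Then
\[
\osc\frac{L_k\cdots L_1f}{L_k\cdots L_11}\le\theta^k\var f\qquad(f\in\BV,\ k\ge0).
\]
\end{lemma}

\begin{proof}
Let $f_k=L_k\cdots L_1f$ and $h_k=L_k\cdots L_11$. By \eqref{eq:ratio} and induction, $\var h_k\le2K\inf h_k$, and so $\sup h_k\le(1+2K)\inf h_k$. Define
\[
s_k=\inf\frac{f_k}{h_k},\qquad u_k=f_k-s_kh_k,\qquad w_k=\osc\frac{f_k}{h_k},\qquad v_k=\frac{\var u_k}{\inf h_k}.
\]
Since $\inf u_k=0$, we have $\sup u_k\le\var u_k$. As $w_k=\sup(u_k/h_k)$, this gives
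\begin{equation}\label{eq:wv}
w_k\le v_k.
\end{equation}

Let $\delta=s_{k+1}-s_k$. By \eqref{eq:nested}, $0\le\delta\le w_k-w_{k+1}$. Moreover,
\[
L_{k+1}u_k=u_{k+1}+\delta h_{k+1},
\]
and $\inf u_{k+1}=0$, so $\inf L_{k+1}u_k\le\delta\sup h_{k+1}$. Applying \eqref{eq:type} to $u_k\ge0$ yields
\begin{align*}
\var u_{k+1}&\le\var L_{k+1}u_k+\delta\var h_{k+1}\\
&\le\tfrac12(\inf L_{k+1}1)\var u_k+\delta\big(K(1+2K)+2K\big)\inf h_{k+1}.
\end{align*}
Dividing by $\inf h_{k+1}\ge(\inf L_{k+1}1)(\inf h_k)$, we obtain
\begin{equation}\label{eq:rec}
v_{k+1}\le\tfrac12v_k+D(w_k-w_{k+1}).
\end{equation}

Put $W_k=v_k+Dw_k$. By \eqref{eq:wv}, $(1+D)w_k\le W_k\le(1+D)v_k$. By \eqref{eq:rec}, $W_{k+1}\le W_k-\frac12v_k\le\theta W_k$. Therefore $w_k\le\theta^kv_0=\theta^k\var f$.
\end{proof}

Let $V_{\om,n}$ be the number of $k\in\{1,\dots,n\}$ with $\sg^k\om\in G$, and set
\[
\Theta_{\om,n}=\theta^{\lfloor V_{\om,n}/N\rfloor},\qquad\alpha=\frac{m(G)}N\log\frac1\theta>0.
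\]

\begin{proposition}\label{prop:memory}
For all $f\in\BV$ and $n\ge0$,
\begin{equation}\label{eq:memory}
\osc\frac{\cL_\om^{(n)}f}{\cL_\om^{(n)}1}\le\Theta_{\om,n}\var f.
\end{equation}
For $m$-a.e.\ $\om$, with $j\in\mathbb Z$ and $n\ge0$,
\begin{equation}\label{eq:Theta}
\log\Theta_{\sg^j\om,n}=-\alpha n+o(|j|+n)\qquad\text{as }|j|+n\to\infty.
\end{equation}
In particular, $\Theta_{\om,n}\to0$ and $\Theta_{\sg^{-n}\om,n}\to0$.
\end{proposition}

\begin{proof}
Cut the orbit $\om,\sg\om,\dots,\sg^n\om$ at every $N$th visit to $G$ after time $0$. This produces $\lfloor V_{\om,n}/N\rfloor$ blocks, each of length at least $N$ and ending in $G$, followed by a leftover block. Lemmas~\ref{lem:good} and~\ref{lem:contraction} apply to the former, and \eqref{eq:nested} to the latter. This proves \eqref{eq:memory}.

The count $V_{\sg^j\om,n}$ is the difference of the two-sided Birkhoff sums of $\ind_G$ at times $j+n$ and $j$. It therefore equals $m(G)n+o(|j|+n)$, which proves \eqref{eq:Theta}.
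\end{proof}

\section{Equivariant densities and conformal measures}

The densities come from \eqref{eq:memory} applied along the past of $\om$, and the measures from \eqref{eq:memory} applied along its future.

\subsection{Equivariant densities}

\begin{lemma}\label{lem:q}
Part \ref{i} of the Main Theorem holds. Moreover, $\inf q_\om=1$ and $\|q_\om\|_\BV$ is tempered.
\end{lemma}

\begin{proof}
Let $q_{\om,n}=\cL^{(n)}_{\sg^{-n}\om}1/\inf\cL^{(n)}_{\sg^{-n}\om}1$. Fix one of the infinitely many $n\ge1$ with $\sg^{-n}\om\in G$, and put $L=\cL^{(n)}_{\sg^{-n}\om}$. For $k\ge n+N$ we have $q_{\om,k}=Lu/\inf Lu$, where $u=q_{\sg^{-n}\om,k-n}$. Here $\inf u=1$, and $\var u\le K$ by Lemma~\ref{lem:good}.

The ratio $Lu/L1$ is at least $1$, and by \eqref{eq:memory} its oscillation is at most $\ep_n=K\Theta_{\sg^{-n}\om,n}$. Thus $sL1\le Lu\le(1+\ep_n)sL1$ for some $s\ge1$, and so
\[
\|\log q_{\om,k}-\log q_{\om,n}\|_\infty\le\log(1+\ep_n)\qquad(k\ge n+N).
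\]
Since $\ep_n\to0$, the functions $q_{\om,k}$ converge uniformly to some $q_\om$ with $\inf q_\om=1$. For fixed $n$, \eqref{eq:ratio} gives $\var q_{\om,k}\le c_{\sg^{-n}\om,n}K+d_{\sg^{-n}\om,n}$, so $q_\om\in\BV$. Letting $n\to\infty$ in the identities
\[
\cL_\om q_{\om,n}=(\inf\cL_\om q_{\om,n})\,q_{\sg\om,n+1},\qquad
\inf\cL_\om q_{\om,n}=\frac{\inf\cL^{(n+1)}_{\sg^{-n}\om}1}{\inf\cL^{(n)}_{\sg^{-n}\om}1}
\]
proves the rest of \ref{i}.

Finally, \eqref{eq:ratio} gives $1+\var q_{\sg\om}\le(1+d_{\om,1})(1+\var q_\om)$. By Lemma~\ref{lem:cob}, $1+\var q_\om$ is tempered, and $1\le\|q_\om\|_\BV\le1+2\var q_\om$.
\end{proof}

\subsection{Conformal measures}

\begin{lemma}\label{lem:nu}
Part \ref{ii} of the Main Theorem holds, and
\begin{equation}\label{eq:nu}
\bigg\|\frac{\cL_\om^{(n)}f}{\cL_\om^{(n)}1}-\nu_\om(f)\bigg\|_\infty\le\Theta_{\om,n}\var f\qquad(f\in\BV).
\end{equation}
Moreover, the largest $\nu_\om$-measure of an $n$-cylinder tends to $0$, the function $\log\lm_\om^+$ is integrable, and
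\begin{equation}\label{eq:gap}
\int\log\|g_\om\|_\infty\,dm<\Lambda:=\int\log\lm_\om^+\,dm.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:nested} and \eqref{eq:memory}, the closed intervals spanned by the functions $\cL_\om^{(n)}f/\cL_\om^{(n)}1$ are nested and shrink to a point. Call it $\nu_\om(f)$. Then \eqref{eq:nu} holds, $\nu_\om$ is linear, and $\inf f\le\nu_\om(f)\le\sup f$. If $f\ge0$, the number $\inf\cL_\om^{(n)}f/\inf\cL_\om^{(n)}1$ lies in the $n$th interval, which gives the limit formula for $\nu_\om$. Put $\lm_\om^+=\nu_{\sg\om}(\cL_\om1)$; its limit formula is a special case. Letting $n\to\infty$ in
\[
\frac{\cL^{(n)}_{\sg\om}(\cL_\om f)}{\cL^{(n)}_{\sg\om}1}
=\frac{\cL^{(n)}_{\sg\om}(\cL_\om1)}{\cL^{(n)}_{\sg\om}1}\cdot\frac{\cL_\om^{(n+1)}f}{\cL_\om^{(n+1)}1}
\]
gives $\nu_{\sg\om}(\cL_\om f)=\lm_\om^+\nu_\om(f)$.

Since $\inf g_\om\le\lm_\om^+\le\#\cZ_\om\|g_\om\|_\infty$, the function $\log\lm_\om^+$ is integrable. By Lemma~\ref{lem:LY},
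\[
\lm_\om^{+,(n)}:=\prod_{j<n}\lm^+_{\sg^j\om}=\nu_{\sg^n\om}(\cL_\om^{(n)}1)\ge\frac{\Gamma_{\om,n}}{c_{\om,n}}.
\]
Taking logarithms and integrating, with $n=n_*$, gives \eqref{eq:gap}.

If an interval $J$ meets at most one $n$-cylinder, then $\cL_\om^{(n)}\ind_J\le\Gamma_{\om,n}$, and so
\[
\nu_\om(\ind_J)\le\Gamma_{\om,n}/\lm_\om^{+,(n)}.
\]
The right side tends to $0$ by \eqref{eq:gap} and the ergodic theorem. For each $n$, every point has one-sided neighborhoods $J$ of this kind, and the indicator of a point is zero in $\BV$. Hence $x\mapsto\nu_\om(\ind_{[\min I,x]})$ is the distribution function of a non-atomic probability measure. This measure agrees with $\nu_\om$ on step functions, and thus on $\BV$ by uniform approximation. It vanishes on $H_\om$ because $\cL_\om\ind_{H_\om}=0$.
\end{proof}

The relation $\nu_{\sg\om}(\cL_\om f)=\lm_\om^+\nu_\om(f)$ extends to all Borel $f\ge0$, since both sides define measures that agree on intervals.

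\section{Main results}

\subsection{Invariant measures and decay of correlations}

\begin{proof}[Proof of parts \ref{iii} and \ref{iv}]
Applying $\nu_{\sg\om}$ to $\cL_\om q_\om=\lm_\om^-q_{\sg\om}$ gives
\begin{equation}\label{eq:lambdas}
\lm_\om^+\nu_\om(q_\om)=\lm_\om^-\nu_{\sg\om}(q_{\sg\om}).
\end{equation}
So $\log\lm_\om^+-\log\lm_\om^-$ is a coboundary. It is bounded above by the integrable function $\log\lm_\om^+-\log\inf g_\om$. By Lemma~\ref{lem:cob}, $\log\lm^-_\om$ is integrable with integral $\Lambda$.

Define the normalized operators
\[
P_\om h=\frac{\cL_\om(q_\om h)}{\lm_\om^-q_{\sg\om}},\qquad
P_\om^{(n)}h=P_{\sg^{n-1}\om}\cdots P_\om h=\frac{\cL_\om^{(n)}(q_\om h)}{\cL_\om^{(n)}q_\om}.
\]
We have $\cL_\om(f\circ T_\om\cdot u)=f\cdot\cL_\om u$. Together with conformality and \eqref{eq:lambdas}, this gives
\begin{equation}\label{eq:dual}
\mu_\om(f\circ T_\om^{(n)}\cdot h)=\mu_{\sg^n\om}(f\cdot P_\om^{(n)}h)
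\end{equation}
for Borel $f,h\ge0$, first for $n=1$ and then by iteration. By linearity it holds for $f\in L^1(\nu_{\sg^n\om})$ and bounded $h$. Taking $h=1$ completes the proof of \ref{iii}.

Let $h\in\BV$ and $u=(h-\mu_\om(h))q_\om$. Then $\nu_\om(u)=0$, and $\var u\le\|q_\om\|_\BV\var h$ because $\|h-\mu_\om(h)\|_\infty\le\var h$. Since $q_\om\ge1$, \eqref{eq:nu} yields
\begin{equation}\label{eq:P}
\big\|P_\om^{(n)}h-\mu_\om(h)\big\|_\infty\le\bigg\|\frac{\cL_\om^{(n)}u}{\cL_\om^{(n)}1}\bigg\|_\infty\le\Theta_{\om,n}\|q_\om\|_\BV\var h.
\end{equation}
Also $\mu_{\sg^n\om}\le\|q_{\sg^n\om}\|_\infty\,\nu_{\sg^n\om}$. Hence, by \eqref{eq:dual} and \eqref{eq:P},
\[
\big|\mu_\om(f\circ T_\om^{(n)}\cdot h)-\mu_{\sg^n\om}(f)\mu_\om(h)\big|\le E_{\om,n}\|f\|_{L^1(\nu_{\sg^n\om})}\var h,
\]
where $E_{\om,n}=\Theta_{\om,n}\|q_\om\|_\BV\|q_{\sg^n\om}\|_\BV$. Fix $r\in(e^{-\alpha},1)$. Both inequalities in \ref{iv} then hold with
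\[
C_\om=\sup_{n\ge0}\,r^{-n}\max\{E_{\om,n},E_{\sg^{-n}\om,n}\}\ge1.
\]

Let $0<\ep<\alpha+\log r$. By \eqref{eq:Theta} and Lemma~\ref{lem:q}, there is $A=A(\om,\ep)$ such that $\log E_{\sg^j\om,n}$ and $\log E_{\sg^{j-n}\om,n}$ are at most $A-\alpha n+\ep(|j|+n)$ for all $j$ and $n$. Thus $0\le\log C_{\sg^j\om}\le A+\ep|j|$, and $C_\om$ is finite and tempered.
\end{proof}

\subsection{Equilibrium states}\label{S:eq}
Let $T(\om,x)=(\sg\om,T_\om x)$ and $\phi(\om,x)=\phi_\om(x)$, and let $\cB$ be the product $\sigma$-algebra of $\Om\times I$. The class $\cP^H_{T,m}$ consists of the $T$-invariant probability measures $\eta$ with marginal $m$ whose disintegrations satisfy $\eta_\om(H_\om)=0$ almost everywhere. Invariance means $(T_\om)_*\eta_\om=\eta_{\sg\om}$. The function $\phi$ is integrable for each such $\eta$, and $\mu\in\cP^H_{T,m}$. Entropy is relative to the base:
\[
h_\eta(T)=\sup_\cQ\lim_{n\to\infty}\frac1n\int H_{\eta_\om}(\cQ_\om^n)\,dm,\qquad\cQ_\om^n=\bigvee_{j<n}(T_\om^{(j)})^{-1}\cQ,
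\]
where $\cQ$ runs over the finite Borel partitions of $I$. We use three standard facts \cite{Bog,KL}.
\begin{enumerate}[(E1)]
\item The supremum may be restricted to partitions into intervals.
\item The map $\eta\mapsto h_\eta(T)$ is affine.
\item Let $\cZ$ be a countable partition of $\Om\times I$ with $H_\eta(\cZ\mid\cF)<\infty$. If $\cF\vee\bigvee_{j\ge0}T^{-j}\cZ=\cB$ modulo $\eta$, then $h_\eta(T)=H_\eta(\cZ\mid T^{-1}\cB)$.
\end{enumerate}

\begin{proof}[Proof of part \ref{v}]
If $x$ lies in an $n$-cylinder over $\om$ for every $n$, let $[x]_\om$ be the intersection of these cylinders. Otherwise let $[x]_\om=\{x\}$. These \emph{classes} partition $I$ into points and intervals on which every $T_\om^{(n)}$ is monotone, and $T_\om[x]_\om\subset[T_\om x]_{\sg\om}$.

Given $\eta\in\cP^H_{T,m}$, the measurable function $\psi(\om,x)=\eta_\om([x]_\om)$ therefore satisfies $\psi\circ T\ge\psi$. By invariance, $\psi\circ T=\psi$ almost everywhere. So $\{\psi>0\}$ is invariant modulo $\eta$, and by ergodicity of $\sg$ its fibers have constant measure. Restricting $\eta$ to this set and to its complement writes $\eta$ as a convex combination of elements of $\cP^H_{T,m}$ of the two kinds below. By (E2), it suffices to show that the inequality in \ref{v} is strict in Case 1, and that in Case 2 it holds with equality exactly for $\mu$. Note that $\mu$ belongs to Case 2, by Lemma~\ref{lem:nu}.

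\smallskip
\emph{Case 1: $\eta_\om$ is carried by countably many classes, for a.e.\ $\om$.}
Let $\cQ$ be a partition into $k$ intervals. Then $\cQ_\om^n$ has at most $k^n$ elements, and by monotonicity at most $nk$ of them meet a given class. If $M$ classes carry all but $\ep$ of the mass of $\eta_\om$, it follows that
\[
H_{\eta_\om}(\cQ_\om^n)\le\log2+\log(Mnk)+\ep n\log k.
\]
So $\frac1nH_{\eta_\om}(\cQ_\om^n)\to0$, and $h_\eta(T)=0$ by bounded convergence and (E1). By \eqref{eq:gap},
\[
h_\eta(T)+\int\phi\,d\eta\le\int\log\|g_\om\|_\infty\,dm<\Lambda.
\]

\smallskip
\emph{Case 2: every class is $\eta_\om$-null, for a.e.\ $\om$.}
Then $\eta_\om$ is non-atomic. It is carried by the elements of $\cZ_\om$ and so, by invariance, by the $n$-cylinders for every $n$. Number the elements $Z_{\om,1},Z_{\om,2},\dots$ of $\cZ_\om$ from left to right. Modulo $\eta$, the sets $\{(\om,x):x\in Z_{\om,i}\}$ form a partition $\cZ$ with $H_\eta(\cZ\mid\cF)\le\int\log\#\cZ_\om\,dm<\infty$.

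Modulo $\eta_\om$, an interval $[\min I,y]$ differs from the union of the $n$-cylinders it contains by at most the cylinder containing $y$. The measure of that cylinder tends to $\eta_\om([y]_\om)=0$. So $\cZ$ generates in the sense of (E3).

Let $p_{\om,i}$ be the density of $(T_\om)_*(\eta_\om|_{Z_{\om,i}})$ with respect to $\eta_{\sg\om}$, chosen jointly measurable. The functions $p_{\om,i}(T_\om x)$ are the conditional probabilities of $\cZ$ given $T^{-1}\cB$. By (E3),
\begin{equation}\label{eq:rokhlin}
h_\eta(T)=-\iint\sum_ip_{\om,i}\log p_{\om,i}\,d\eta_{\sg\om}\,dm.
\end{equation}
Put $\hat p_{\om,i}=P_\om\ind_{Z_{\om,i}}$. Both $(p_{\om,i})_i$ and $(\hat p_{\om,i})_i$ are probability vectors $\eta_{\sg\om}$-almost everywhere; for the second, this is because $P_\om1=1$ off a countable set. For $x\in Z_{\om,i}$,
\[
\log\hat p_{\om,i}(T_\om x)=\phi_\om(x)-\log\lm_\om^-+\log q_\om(x)-\log q_{\sg\om}(T_\om x).
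\]
The left side is non-positive almost everywhere. So Lemma~\ref{lem:cob}, applied to $(T,\eta)$, shows that the coboundary formed by the last two terms has integral zero. Thus
\begin{equation}\label{eq:energy}
\int\phi\,d\eta-\Lambda=\iint\sum_ip_{\om,i}\log\hat p_{\om,i}\,d\eta_{\sg\om}\,dm.
\end{equation}
Adding \eqref{eq:rokhlin} and \eqref{eq:energy} and using the strict concavity of the logarithm,
\[
h_\eta(T)+\int\phi\,d\eta-\Lambda=\iint\sum_ip_{\om,i}\log\frac{\hat p_{\om,i}}{p_{\om,i}}\,d\eta_{\sg\om}\,dm\le0,
\]
with equality if and only if $p=\hat p$ almost everywhere.

Now $P_\om(\ind_{Z_{\om,i}}\cdot f\circ T_\om)=f\hat p_{\om,i}$, and $T_\om$ is injective on $Z_{\om,i}$. Hence $p=\hat p$ holds if and only if, for a.e.\ $\om$,
\begin{equation}\label{eq:fixed}
\eta_\om(h)=\eta_{\sg\om}(P_\om h)\qquad\text{for all bounded Borel }h.
\end{equation}
The measure $\mu$ satisfies \eqref{eq:fixed}, by \eqref{eq:dual}. Conversely, suppose $\eta$ satisfies \eqref{eq:fixed}, and let $h\in\BV$. Since $\eta_{\sg^n\om}$ is non-atomic, \eqref{eq:P} gives
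\[
\eta_\om(h)=\eta_{\sg^n\om}(P_\om^{(n)}h)\longrightarrow\mu_\om(h).
\]
Hence $\eta=\mu$.
\end{proof}

\section{An example}

The random intermittent maps of \cite[\S7.3]{AFGTV} show why $n_*>1$ matters, and that the rates above can be made explicit. Let $T_\om(x)=x(1+(2x)^{\beta_\om})$ on $[0,\frac12)$ and $T_\om(x)=2x-1$ on $[\frac12,1]$, with $0<\beta_\om<1$ and no hole. Take $g_\om=|T_\om'|^{-t}$, where $1\le3^t<2$. Then $b_{\om,n}=2^n$, $\xi_{\om,n}=0$, $\|g_\om\|_\infty=1$, $\inf g_\om\ge3^{-t}$ and $\var g_\om\le1$. Hence $d_{\om,n}\le3(n+1)3^{tn}$.

Here $c_{\om,1}\ge\frac32$, so $n_*=1$ is impossible. However, if $3(N+1)3^{tN}\le2^{N-1}=:K$, then every block of length $N$ has type $(\frac12,K)$. Lemma~\ref{lem:contraction} and \eqref{eq:nested} then give, for every sequence of parameters,
\[
\osc\frac{\cL_\om^{(n)}f}{\cL_\om^{(n)}1}\le\Big(1-\frac1{2(K+1)(2K+1)}\Big)^{\lfloor n/N\rfloor}\var f.
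\]

\end{document}
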